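\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\qb}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}
\newcommand{\rf}[1]{\textsuperscript{#1}}
\newcommand{\result}[2]{\par\medskip\noindent
  {\bfseries\boldmath (#1) #2}\par\medskip}

\begin{document}

\centerline{\bf THE KNOT MODEL OF LEPTONS AND QUARKS}
\centerline{\bf AT A CUBE ROOT OF UNITY}

\vskip1.0cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} Finkelstein's knot model matches four quantum
trefoils of $SL_q(2)$ with the four families of fermions by the empirical
rule $(j,m,m')=3(t,-t_3,-t_0)$. The trefoil, the factor 3, the isospin
group, and the numbers of colors and generations are all inputs. Here we
derive the rule from a symmetry requirement. We admit every knot
projection with an odd number of crossings and every complex $q$ with
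$q^2\ne1$. We require that the knotted states transform among themselves,
up to terms with fewer crossings, by a matrix with commuting entries. The
only solution is the trefoil with $q=e^{\pm2\pi i/3}$. The Abelian gauge
group of the model then extends to $SU(2)\times U(1)$, and anomaly
cancellation selects three quark doublets for each lepton doublet, with
the observed charges. The state space has exactly three levels, and the
weak form factors are exactly universal. Masses and mixing angles are not
determined.

\newpage

\section{Introduction}

Knots have been proposed as constituents of matter ever since Kelvin's
vortex atoms.\rf{1} In Finkelstein's version of this idea,\rf{2} a knot
diagram with $N$ crossings, writhe $w$ and rotation $r$ is represented by
the element $D^j_{mm'}$ of the quantum group $SL_q(2)$ for which
$(j,m,m')=\frac12(N,w,r+1)$. His main result is that the four trefoils
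$a^3$, $c^3$, $ab^2$, $cd^2$ can be matched in just one way with the
charged leptons, neutrinos, down quarks and up quarks. In terms of isospin
and hypercharge the match reads
\begin{equation}\label{rule}
(j,m,m')=3(t,-t_3,-t_0),
\end{equation}
and it reproduces the preon scheme of Harari and Shupe.\rf{3}

Further work has developed the flavor states, the Lagrangian and the preon
sector,\rf{4--8} but (\ref{rule}) has remained an empirical relation. The
trefoil is chosen because it is the simplest knot. The factor 3 and the
shift in $r+1$ are fitted, and color is added by hand. Ref.~2 also meets
three obstacles. The gauge group of the algebra is Abelian, so isospin
must be imported (its Section 16). The ladder of generations is infinite
and must be cut off (its Section 7). Exact lepton universality leads to
$q=1$, where the deformation disappears (its Section 12).

In Refs.~2, 5 and 6 the parameter $q$ is real. We let it be any nonzero
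complex number with $q^2\neq1$. We do not assume the trefoil, the group
$SU(2)$, or any relation between $m'$ and $r$. We keep the following parts
of the model: $(j,m)=\frac12(N,w)$, with $N$ odd for fermions; electric
charge is proportional to $m+m'$; right-handed fields are isosinglets with
the charges of their left-handed partners; and generations are the levels
of the operator $bc$. To these we add the two conditions (C1) and (C2) of
Sections 4 and 5, and the usual demand that the theory be chiral and free
of anomalies. We show that this fixes the knot, fixes $q$ up to complex
conjugation, yields (\ref{rule}) and the ratio of quarks to leptons, and
removes all three obstacles.

The algebra of $SL_q(2)$ at a root of unity is well known. The Frobenius
map, which appears below as the matrix of cubes, is due to Lusztig and to
Parshall and Wang.\rf{9} The representations of the quantum group and the
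state spaces of its algebra have been classified.\rf{9--11} Connes
suggested that the Frobenius map at $q^3=1$ bears on the standard model,
and this was pursued through the associated finite quantum
group.\rf{12,13} The use of anomalies to relate quarks to leptons is also
standard.\rf{14} We claim none of these ingredients, although we give
short proofs where we need them. What is new, to our knowledge, is the
classification of knot projections in Sections 2, 4 and 5, which forces
$q^3=1$, and the derivation of the trefoil correspondence from it. We
begin with the topology.

\section{The Writhes of a Knot Projection}

A projection $P$ is an oriented closed plane curve whose only
singularities are $N$ transverse double points. We identify projections
that agree on the sphere. A knot diagram over $P$ is specified by the
crossing signs $s=(s_1,\dots,s_N)$, and its writhe is $w=\sum s_i$. We
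consider only projections over which some diagram is a nontrivial knot, so
that $N\ge3$.

Call a value $w=N,N-2,\dots,-N$ {\it allowed\/} if some diagram over $P$
with this writhe is a nontrivial knot, and {\it forbidden\/} otherwise.
Mirror reflection shows that $w$ and $-w$ are allowed together. For odd
$N$ let $P_N$ be the projection of the closed two-strand braid with $N$
crossings. A diagram of writhe $w$ over $P_N$ is the $(2,w)$ torus knot,
so the forbidden values are $w=\pm1$. The trefoil projection is $P_3$, and
its allowed values $w=\pm3$ are those used in Ref.~2. The knots lying over
a given projection have been studied by several authors.\rf{15} Here we
need to know which projections have a forbidden writhe.

Set $L_{ik}=1$ if the crossings $i$ and $k$ are interlaced, that is, met
in the cyclic order $i,k,i,k$ along the curve. Set $L_{ik}=0$ otherwise.
The number $E$ of interlaced pairs is positive. For if $E=0$, a crossing
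whose two passages are closest together has no passage between them. It is
then a curl and can be removed, and by induction every diagram over $P$ is
trivial.

Let $v$ be the Casson invariant, the quadratic coefficient of the Conway
polynomial. We use two of its properties.\rf{16} It vanishes on the
unknot. When a negative crossing is made positive, $v$ increases by the
linking number of the two curves obtained by smoothing that crossing. If
the crossing is $i$, these two curves cross each other precisely at the
crossings interlaced with $i$. Hence
\begin{equation}\label{skein}
v\big|_{s_i=1}-v\big|_{s_i=-1}=\frac12\sum_kL_{ik}s_k ,
\end{equation}
and therefore
\begin{equation}\label{quad}
v(s)=\kappa+\frac14\sum_{i<k}L_{ik}s_is_k ,
\end{equation}
where $\kappa$ depends only on $P$. We draw three consequences.

\medskip\noindent(a) {\it The values $\pm N$ are allowed.}
Choose a crossing $i$ that is interlaced with another, and a base point
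just before a passage through $i$. Let $s$ be the descending diagram, in
which every crossing is first met on the upper strand. A descending
diagram is an unknot. Moving the base point just past $i$ gives a second
descending diagram, which differs from $s$ only at $i$. By (\ref{skein}),
$\sum_kL_{ik}s_k=0$, so $s_is_k=-1$ for some interlaced pair. By
(\ref{quad}), $v(1,\dots,1)>v(s)=0$, and the positive diagram is knotted.

\medskip\noindent(b) {\it At most one value of $|w|$ is forbidden.}
Since $w^2=N+2\sum_{i<k}s_is_k$, the mean of $s_is_k$ over the diagrams of
writhe $w$ is $(w^2-N)/[N(N-1)]$. The mean of $v$ is then
\begin{equation}
\kappa+\frac E4\,\frac{w^2-N}{N(N-1)} .
\end{equation}
This increases strictly with $w^2$, and it must vanish when $w$ is
forbidden.

\medskip\noindent(c) {\it Let $N$ be odd and let $w_0>0$ be forbidden. If
$N=3$ or $w_0\le N-4$, then $P=P_N$.}
Fix $i\ne k$, and choose the other $N-2$ signs so that their sum is $w_0$.
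The choices $(s_i,s_k)=(1,-1)$ and $(-1,1)$ both give unknots, so by
(\ref{quad})
\begin{equation}\label{swap}
\sum_{\mu\ne i,k}(L_{i\mu}-L_{k\mu})s_\mu=0 .
\end{equation}
If $N=3$ there is one term, and $L_{i\mu}=L_{k\mu}$. If $w_0\le N-4$, both
signs occur among the $s_\mu$. Any two of them may then be taken opposite
and exchanged, which shows that $L_{i\mu}-L_{k\mu}$ has a value $\delta$
independent of $\mu$. Now (\ref{swap}) reads $\delta w_0=0$, and again
$L_{i\mu}=L_{k\mu}$. This holds for all distinct $i,k,\mu$, so all the
$L_{ik}$ with $i\ne k$ are equal. Since $E>0$, every pair is interlaced.

The crossings are therefore met in the order $1,2,\dots,N,1,2,\dots,N$.
Two cyclically consecutive crossings are joined by two arcs that form a
simple closed curve. The rest of $P$ is connected and does not cross this
curve, so one side of it is an empty two-sided region. Thus $P$ is a
closed chain of $N$ such regions, which is $P_N$.

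Together, (a), (b) and (c) give the following.

\result{I}{If $N$ is odd and $P$ has a forbidden writhe, then either
$P=P_N$ and the forbidden values are $\pm1$, or $N\ge5$ and the forbidden
values are $\pm(N-2)$.}

\section{The Knot Algebra and Its Leading Terms}

The knot algebra is generated by the entries of
$T=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, with
\begin{equation}\tag{A}
\begin{gathered}
ab=qba,\quad ac=qca,\quad bd=qdb,\quad cd=qdc,\quad bc=cb,\\
ad=1+qbc,\qquad da=1+q^{-1}bc .
\end{gathered}
\end{equation}
We use three standard facts, valid for all $q\ne0$.\rf{17} First, the
monomials $a^{n_a}b^{n_b}c^{n_c}d^{n_d}$ with $n_an_d=0$ form a basis.
Second, if $T'$ is another copy of $T$ whose entries commute with those of
$T$, then the substitution
\begin{equation}\label{left}
T\to T'T
\end{equation}
preserves (A). Third, if $AB=q^2BA$, then
\begin{equation}\label{binom}
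(A+B)^n=\sum_{i=0}^n\qb ni A^{n-i}B^i,\qquad
\qb ni=\prod_{\mu=1}^i\frac{1-u^{n-i+\mu}}{1-u^\mu},
\end{equation}
where the product is a polynomial in $u$, evaluated at $u=q^{-2}$.

Let $\ell$ be the least positive integer with $q^{2\ell}=1$, and put
$\ell=\infty$ if there is none. Since $q^2\ne1$, we have $\ell\ge2$. For
$n\geq1$,
\begin{equation}\label{b1}
\qb n1=0\quad\mbox{if and only if $\ell$ is finite and divides $n$.}
\end{equation}
For finite $\ell$ we also have
\begin{equation}\label{b2}
\qb{\ell}{i}=0\quad(0<i<\ell),\qquad\qquad
\qb{n}{\ell}\ne0\quad(n\ge\ell).
\end{equation}
In the first case only the numerator in (\ref{binom}) vanishes. In the
second, the numerator and the denominator each have a simple zero.

Write $z=bc$. From $az=q^2za$ and $dz=q^{-2}zd$ one finds
\begin{equation}\label{cubes}
\begin{aligned}
a^3d^3&=(1+qz)(1+q^3z)(1+q^5z),\\
d^3a^3&=(1+q^{-1}z)(1+q^{-3}z)(1+q^{-5}z).
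\end{aligned}
\end{equation}

As in Ref.~2, a monomial carries the labels
\begin{equation}\label{labels}
\begin{gathered}
2j=N=n_a+n_b+n_c+n_d,\\
m+m'=n_a-n_d,\qquad m-m'=n_b-n_c .
\end{gathered}
\end{equation}
For each $m,m'\in\{-j,\dots,j\}$ these equations have exactly one solution
with $n_an_d=0$. We denote this basis monomial by $D^j_{mm'}$. The
polynomial of that name in Ref.~2 is a multiple of ours plus terms of
lower degree, and for the trefoils and $W^\pm$ there are no lower terms.
We drop its numerical factor, which may vanish or diverge at a root of
unity.

The degree of a monomial is its number of crossings. To work modulo terms
with fewer crossings is to replace the 1 in (A) by 0. We call the result
the algebra of {\it leading terms}. It is realized by
\begin{equation}
a=x_1y_1,\quad b=x_1y_2,\quad c=x_2y_1,\quad d=x_2y_2,
\end{equation}
where $x_1x_2=qx_2x_1$, $y_1y_2=qy_2y_1$, and each $x$ commutes with each
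$y$. Up to a power of $q$,
\begin{equation}\label{lead}
D^j_{mm'}=\xi_k\,y_1^{j+m'}y_2^{j-m'},\qquad
\xi_k=x_1^{N-k}x_2^k,\qquad 2m=w=N-2k .
\end{equation}
Distinct basis monomials have independent images, so the realization is
faithful.

The substitution (\ref{left}) does not raise the degree in the unprimed
letters. On leading terms it leaves the $y$'s fixed and acts by
\begin{equation}\label{xmap}
x_1\to a'x_1+b'x_2,\qquad x_2\to c'x_1+d'x_2 ,
\end{equation}
which preserves $x_1x_2=qx_2x_1$. Thus
\begin{equation}
\xi_k\to\sum_{k'}M_{kk'}\xi_{k'},
\end{equation}
where the $M_{kk'}$ lie in the primed algebra and do not depend on $m'$.
The coefficient of $x_1^N$ is
\begin{equation}\label{col}
M_{k0}=a'^{\,N-k}c'^{\,k}.
\end{equation}
We may consistently set $c'=0$ and $d'=a'^{-1}$. This leaves the algebra
with basis $a'^{\,n}b'^{\,i}$, $n\in\mathbb Z$, $i\ge0$. We may similarly
set $b'=0$. By (\ref{binom}), for $i\ge0$,
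\begin{align}
M_{k,k+i}&=\qb{N-k}{i}\,a'^{\,N-k-i}b'^{\,i}d'^{\,k}
 &&\mbox{when }c'=0,\label{up}\\
M_{k,k-i}&=\qb{k}{i}\,a'^{\,N-k}c'^{\,i}d'^{\,k-i}
 &&\mbox{when }b'=0.\label{down}
\end{align}
The monomials on the right are not zero. An entry of $M$ can therefore
vanish only if its binomial coefficient does.

\section{Closed Multiplets of Quantum Knots}

For a projection $P$ and any fixed $m'$, the {\it multiplet\/} $(P,m')$
consists of the states $D^{N/2}_{w/2,\,m'}$ with $w$ allowed. We call $k$
allowed or forbidden according as $w=N-2k$ is. If $SL_q(2)$ is to be a
symmetry of the model, it should not turn a knot into an unknot with the
same number of crossings. This is our first condition.

\medskip\noindent
(C1) {\it $M_{kk'}=0$ whenever $k$ is allowed and $k'$ is forbidden.}
\medskip

The condition is empty if nothing is forbidden. Otherwise, for odd $N$, we
have the two cases of (I).

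Suppose that $N\ge5$ and the forbidden indices are $1$ and $N-1$. Then $0$
and $2$ are allowed. By (\ref{down}) and (\ref{b1}), $M_{21}=0$ gives
$\ell=2$. By (\ref{up}), $M_{01}=0$ requires that $\ell$ divide $N$. This
is impossible for odd $N$.

Suppose next that $P=P_N$ with $N=2p+1$. The forbidden indices are $p$ and
$p+1$. By (\ref{up}) and (\ref{b1}), $M_{p-1,p}=0$ requires that $\ell$
divide $p+2$. If $\ell\ne p+2$, then $p\ge2\ell-2\ge\ell$, and $p-\ell$ is
an allowed index. But the coefficient belonging to $M_{p-\ell,p}$ is
$\qb{p+1+\ell}{\ell}$, which is not zero by (\ref{b2}). Hence $\ell=p+2$.

Conversely, let $\ell=p+2$. By (\ref{binom}) and (\ref{b2}),
\begin{equation}\label{frob}
x_1^\ell\to a'^{\,\ell}x_1^\ell+b'^{\,\ell}x_2^\ell,\qquad
x_2^\ell\to c'^{\,\ell}x_1^\ell+d'^{\,\ell}x_2^\ell .
\end{equation}
The products of $x_1^\ell$ or $x_2^\ell$ with the monomials of degree
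$N-\ell=p-1$ therefore span an invariant space. Up to powers of $q$ these
products are the $\xi_k$ with $k\le p-1$ or $k\ge p+2$, which are just the
allowed states. We have proved the following.

\result{II}{Let $N$ be odd and let $P$ have a forbidden writhe. Then (C1)
holds if and only if $P=P_N$ and $q^2$ is a root of unity of order
$(N+3)/2$.}

\noindent In particular, the trefoils are not closed for any real
$q\ne\pm1$.

\section{The Uniqueness of the Trefoil}

The parameters of an ordinary gauge transformation are numbers. If the
transformations of a multiplet are to supply such a gauge group, we need a
second condition.

\medskip\noindent
(C2) {\it The entries $M_{kk'}$ with $k$ and $k'$ allowed commute with one
another.}
\medskip

The index $0$ is always allowed. Suppose that $1$ is allowed too. On
setting $b'=0$ we have, by (\ref{down}),
\begin{equation}
M_{00}=a'^{\,N},\qquad M_{11}=a'^{\,N-2},\qquad M_{10}=a'^{\,N-1}c' .
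\end{equation}
The first two commute with the third only if $q^N=q^{N-2}=1$, contrary to
$q^2\ne1$. Thus (C2) forces the index $1$ to be forbidden.

For odd $N$, statement (II) now applies. The forbidden indices are $p$ and
$p+1$, so $p=1$, $N=3$ and $\ell=3$. By (\ref{frob}) the multiplet
transforms by
\begin{equation}\label{g}
g=\begin{pmatrix}a'^{\,3}&b'^{\,3}\\c'^{\,3}&d'^{\,3}\end{pmatrix}.
\end{equation}
Since $a^3b^3=q^9b^3a^3$, (C2) requires $q^9=1$. Together with $q^6=1$
this gives $q^3=1$.

Conversely, let $q^3=1$ and $q\ne1$. Then $b^3$ and $c^3$ commute with all
four generators, and $a^3$ and $d^3$ commute with $b$ and $c$. Since
$q^{-5}=q$, we also have
\begin{equation}
\begin{aligned}
da^3&=(1+q^{-1}z)a^2=a^2(1+q^{-5}z)=a^3d,\\
d^3a&=d^2(1+q^{-1}z)=(1+q^{-5}z)d^2=ad^3 .
\end{aligned}
\end{equation}
The four cubes are therefore central, and (C2) holds.

\result{III}{Among all knotted projections with an odd number of
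crossings, and all $q$ with $q^2\ne1$, conditions (C1) and (C2) hold if
and only if the projection is the trefoil and $q=e^{\pm2\pi i/3}$.}

No doublet is lost by taking $N$ odd. For even $N$, (C2) and (b) of
Section 2 again show that the forbidden indices are $1$ and $N-1$, and
$M_{21}=0$ gives $\ell=2$. If $N\ge6$, the index $3$ is allowed, and
$M_{31}\ne0$ because $\qb32=\qb31\ne0$. The only remaining possibility is
$N=4$ with $q^2=-1$, and this multiplet has three states.

\section{The Gauge Group of the Quantum Trefoils}

In this section and the next, $q=e^{\pm2\pi i/3}$. The numbers $q,q^3,q^5$
are the three cube roots of unity, so (\ref{cubes}) becomes
\begin{equation}\label{det}
a^3d^3-b^3c^3=1 .
\end{equation}
There is no further relation among the commuting cubes, since (\ref{det})
reduces any polynomial in them to a combination of distinct basis
monomials. The matrix (\ref{g}) may therefore be given any numerical value
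in $SL(2,\mathbb C)$. This is the Frobenius map.\rf{9,13}

Put $X_1=x_1^3$ and $X_2=x_2^3$. These commute with all the $x$'s and
$y$'s, and by (\ref{frob}) they transform as $X\to gX$. Let $\mathcal K$
be the span of the leading terms
\begin{equation}\label{K}
X_1^{\,t-t_3}X_2^{\,t+t_3}\;y_1^{3t+m'}y_2^{3t-m'},
\qquad t=0,\tfrac12,1,\dots,
\end{equation}
where all exponents are nonnegative integers. Then $\mathcal K$ is an
algebra, generated by the trefoil multiplets. Its transformation law
involves $T'$ only through $g$. No other $D^j_{mm'}$ has this property,
because by (\ref{col}) $M_{k0}$ is a polynomial in the cubes only if $3$
divides both $k$ and $N-k$.

Since $X_1$ and $X_2$ are central and algebraically independent, the maps
\begin{equation}\label{ew}
X\to gX,\qquad y_1\to e^{i\theta}y_1,\qquad y_2\to e^{-i\theta}y_2
\end{equation}
are automorphisms of $\mathcal K$. We take the two members of a multiplet
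to be orthonormal, and unitarity then restricts $g$ to $SU(2)$. The
polynomials of degree $2t$ in $X$ carry the spin $t$ representation of
this group, and $t_3$ in (\ref{K}) is the weight, with $X_2$ counted as
the upper component. Comparison of (\ref{K}) with (\ref{lead}) gives
$j=3t$ and $m=-3t_3$.

The gauge group $U_a(1)\times U_b(1)$ of Ref.~2 multiplies $(a,b,c,d)$ by
$(e^{i\varphi_a},e^{i\varphi_b},e^{-i\varphi_b},e^{-i\varphi_a})$. It is
the diagonal part of (\ref{ew}), with
$g_{11}=e^{3i(\varphi_a+\varphi_b)/2}$ and
$\theta=(\varphi_a-\varphi_b)/2$.

\result{IV}{On the algebra $\mathcal K$ generated by the leading terms of
the trefoils, $U_a(1)\times U_b(1)$ extends to an action of
$SU(2)\times U(1)$ by automorphisms. Every $D^j_{mm'}$ in $\mathcal K$
obeys $j=3t$ and $m=-3t_3$.}

We take this $SU(2)\times U(1)$ as the electroweak group. The objection in
Section 16 of Ref.~2 is that a rotation of $a$ into $c$ violates (A). It
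does not apply here, because the $SU(2)$ rotates $a^3$ into $c^3$ and does
not act on single preons.

The terms of lower degree distinguish leptons from quarks. For arbitrary
$q$, expansion of $(a'a+b'c)(a'b+b'd)^2$ gives the exact law
\begin{equation}\label{exact}
\begin{aligned}
ab^2\to{}& a'^{\,3}\,ab^2+b'^{\,3}\,cd^2
 +(q+q^{-1})\,a'^{\,2}b'\,b+a'b'^{\,2}\,d\\
&+(q^2+1+q^{-2})\,(a'^{\,2}b'\,b^2c+q^{-1}a'b'^{\,2}\,bcd).
\end{aligned}
\end{equation}
The second line contains the unknotted states with $w=\pm1$, and it
vanishes at our value of $q$. The single preons $b$ and $d$ in the first
line remain. By contrast, (\ref{binom}) and (\ref{b2}) show that the
matrix of unprimed cubes is multiplied by $g$ with no remainder. Thus
$(c^3,a^3)$ is an exact doublet, and the vector bosons
\begin{equation}\label{W}
\mathcal D_+=c^3d^3,\qquad \mathcal D_3=a^3d^3+b^3c^3,\qquad
\mathcal D_-=a^3b^3
\end{equation}
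span an exact triplet. No redefinition can make the quarks exact. For if
$f(T'T)$ involves $T'$ only through $g$, then setting $T=1$ shows that $f$
is itself a polynomial in the cubes, so that $m+m'$ is a multiple of 3.

\section{Charges and Colors}

The electric charge is $Q=-e_0(m+m')$ for some unit $e_0$. The two members
of a doublet have $m=\pm\frac32$, so their charges differ by $3e_0$. This
difference is the charge $e$ of the $W^+$. Hence $e_0=e/3$, and the
hypercharge defined by $Q=e(t_3+t_0)$ is
\begin{equation}
t_0=-m'/3 .
\end{equation}
With (IV) this completes the derivation of (\ref{rule}). So far $m'$ is
unrestricted, and there are the four multiplets of Table 7.1.

\begin{center}
{\bf Table 7.1}\\[6pt]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{r|ccc}
\hline
$m'$ & doublet & $t_0$ & $Q/e$\\
\hline
$\frac32$ & $(c^3,\ a^3)$ & $-\frac12$ & $(0,\ -1)$\\
$\frac12$ & $(c^2d,\ a^2b)$ & $-\frac16$ & $(\frac13,\ -\frac23)$\\
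$-\frac12$ & $(cd^2,\ ab^2)$ & $\frac16$ & $(\frac23,\ -\frac13)$\\
$-\frac32$ & $(d^3,\ b^3)$ & $\frac12$ & $(1,\ 0)$\\
\hline
\end{tabular}
\end{center}

Let the theory contain $n(m')$ left-handed doublets of each kind. The
$SU(2)^2U(1)$ anomaly is proportional to the sum of $t_0$ over these
doublets.\rf{14} It vanishes if and only if
\begin{equation}\label{anom}
n(-\tfrac12)-n(\tfrac12)=3\lambda,\qquad\mbox{where}\qquad
\lambda=n(\tfrac32)-n(-\tfrac32).
\end{equation}
Two doublets with opposite $m'$ form a vectorlike pair, which admits a
gauge invariant mass. The theory is chiral only if something remains when
these pairs are removed, that is, if $\lambda\ne0$. The sign of $\lambda$
is reversed by reversing the sign convention for all charges, so we take
$\lambda>0$.

No other electroweak anomaly remains. A doublet and its two right-handed
singlets, whose hypercharges are $t_0\pm\frac12$, contribute nothing to
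the mixed gravitational anomaly. To the $U(1)^3$ anomaly they contribute
\begin{equation}
2t_0^3-(t_0+\tfrac12)^3-(t_0-\tfrac12)^3=-\tfrac32t_0 ,
\end{equation}
and these terms sum to zero by (\ref{anom}). The number of doublets is
even, so there is no global $SU(2)$ anomaly.\rf{18}

\result{V}{Apart from vectorlike pairs and the sign convention for charge,
every chiral, anomaly-free set of fermionic multiplets obeying (C1) and
(C2) consists of $\lambda$ copies of the following: one lepton doublet
$(c^3,a^3)$ and three quark doublets $(cd^2,ab^2)$.}

These are Finkelstein's four trefoils, with the quarks in triplicate. The
selected values $2m'=3$ and $2m'=-1$ equal $r+1$ for the two orientations
$r=\pm2$ of the usual three-lobed drawing of the trefoil. His rule
$2m'=r+1$ is thus recovered, although the rotation played no part in the
argument.

\section{The Number of Generations}

Let $q$ again be arbitrary, with $q^2\ne1$. By a state space we mean an
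irreducible module $\mathcal H$ of (A) that contains a ground state of the
kind used in Ref.~2,
\begin{equation}
b|0\rangle=\beta|0\rangle,\qquad c|0\rangle=\gamma|0\rangle,\qquad
\beta\gamma\ne0 .
\end{equation}
It is spanned by the vectors $a^n|0\rangle$ and $d^n|0\rangle$. Those that
do not vanish are common eigenvectors of $b$ and $c$. The levels, or
eigenvalues of $z=bc$, therefore lie among the numbers
\begin{equation}
z_n=q^{2n}\beta\gamma,\qquad n\in\mathbb Z,
\end{equation}
of which $\ell$ are distinct.

Suppose that there are fewer than $\ell$ levels. Then there is a run of
levels $z_n,\dots,z_{n+h-1}$ with $0<h<\ell$, such that neither $z_{n-1}$
nor $z_{n+h}$ is a level. The operator $a$ annihilates the first level of
the run and $d$ annihilates the last. By (A),
\begin{equation}
1+q^{-1}z_n=0,\qquad 1+q^{2h-1}z_n=0 .
\end{equation}
Hence $q^{2h}=1$, contrary to $h<\ell$. There are thus exactly $\ell$
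levels. The equation $q^{2h}=1$ already occurs as (7.21) of Ref.~2, where
it is rejected because $q$ is real.

Now let $q^3=1$. The central elements $a^3$ and $d^3$ act on $\mathcal H$
as numbers, since Schur's lemma holds for irreducible complex modules of
countable dimension. The level $z_0$ is spanned by the vectors
$a^{3n}|0\rangle$ and $d^{3n}|0\rangle$, so it is one-dimensional. Each of
the other levels contains a common eigenvector of $b$ and $c$ that can
serve as the ground state, so these levels are one-dimensional too. This
agrees with the general theory.\rf{11}

Such spaces exist for all $\beta\gamma\neq0$. With $n$ taken modulo 3 and
$\alpha\ne0$, the relations (A) are satisfied by
\begin{equation}
\begin{aligned}
a|n\rangle&=\alpha|n-1\rangle, &
d|n\rangle&=\alpha^{-1}(1+qz_n)|n+1\rangle,\\
b|n\rangle&=q^n\beta|n\rangle, &
c|n\rangle&=q^n\gamma|n\rangle .
\end{aligned}
\end{equation}
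This module is irreducible, because $b$ has distinct eigenvalues and $a$
permutes its eigenspaces cyclically. Unless $\beta^3\gamma^3=-1$, equation
(\ref{det}) shows that $a,b,c,d$ are all invertible, and the three states
$D^{3/2}_{mm'}|n\rangle$ of each trefoil are then independent.

\result{VI}{A state space has exactly $\ell$ levels. At the value of $q$
fixed by (III), every state space has dimension three.}

\noindent The minimal solution $\lambda=1$ of (V) therefore has three
generations, and no cutoff is needed.

\section{Lepton and Quark Couplings}

The form factors of Ref.~2 give a test of $q$ that does not use (C1) or
(C2). Let $q^2\ne1$ be arbitrary, and let $|n\rangle\propto d^n|0\rangle$,
$n=0,1,2$. The $W^\pm$ act on the states $D^{3/2}_{mm'}|n\rangle$ through
the monomials $\mathcal D_\pm$ of (\ref{W}). Thus $\mathcal D_-$ carries
the upper member of a doublet into a multiple of the lower member, and
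$\mathcal D_+$ carries it back. The product of the two multipliers does
not depend on how the states are normalized, and it measures the squared
coupling of the doublet. It is the eigenvalue on the upper member of
\begin{equation}\label{F}
\mathcal D_+\mathcal D_-=F(z)=z^3(1+q^{-1}z)(1+q^{-3}z)(1+q^{-5}z),
\end{equation}
where we have used (\ref{cubes}). The state $c^3|n\rangle$ lies at the
level $z_n$, and $cd^2|n\rangle$ lies at $z_{n+2}$. The squared couplings
are therefore proportional to $F(z_n)$ for leptons and to $F(z_{n+2})$ for
quarks. We assume $F(z_0)\ne0$, since the electron does couple.

From (\ref{F}),
\begin{equation}\label{diff}
F(q^2z)-F(z)=(q^6-1)\,z^3(1+q^{-1}z)(1+q^{-3}z)
\left[1+(q+q^{-5})z\right].
\end{equation}
Lepton universality means $F(z_0)=F(z_1)=F(z_2)$. If $q^6\ne1$, the last
bracket in (\ref{diff}) must then vanish at both $z_0$ and $z_1$. This is
impossible, since $z_0\ne z_1$. If $q^6=1$, on the other hand, all the
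$F(z_n)$ are equal. Combining this with (II) and (VI) we obtain the
following.

\result{VII}{For $q^2\ne1$, each of these properties is equivalent to
$q^6=1$: the trefoil multiplets are closed; the state space has exactly
three levels; the three lepton doublets have equal nonzero couplings. When
they hold, the quark doublets have the same coupling as the leptons.}

At $q^3=1$ all three operators (\ref{W}) are central, so the neutral
couplings are universal as well. On $\mathcal H$ these operators are
numbers, with $\mathcal D_+\mathcal D_-=z^3(1+z^3)$ and
$\mathcal D_3=1+2z^3$. Unless $\beta^3\gamma^3$ is $-1$ or $-\frac12$, they
are not zero and can be absorbed in the constants $c_k$ of the generators
$\tau_k=c_kt_k\mathcal D_k$ of Ref.~2. The $\tau_k$ then obey the ordinary
isospin algebra, and the gauge couplings are those of the standard model.

\section{Remarks}

The uniqueness found in Ref.~2 is that of a matching between four given
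knots and four given families. Statements (III) and (V) establish
uniqueness among all fermionic knot projections, all $q^2\ne1$, and all
values and multiplicities of $m'$, without using any measured charge. The
same value of $q$ then gives three generations and exact universality,
although (C1) and (C2) refer to neither. Other approaches to the number of
generations, through Clifford algebras or through further anomaly
conditions, start from different assumptions.\rf{19}

The conclusions are conditional on the model. Conditions (C1) and (C2) are
postulates, and we have not obtained them from a field theory of solitons.
They concern leading terms, and by (\ref{exact}) the quarks are doublets
only modulo single preons. We have derived the threefold multiplicity of
the quarks, but not the gauging of $SU(3)$. The choice $\lambda=1$ is the
minimal one; repeating the whole set would give $3\lambda$ generations.

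Since $q$ is not real, the adjoint $\bar a=d$, $\bar b\propto c$ of
$SU_q(2)$ is no longer compatible with (A). The positive inner product is
instead defined by taking the labels $D^{3/2}_{mm'}\otimes|n\rangle$ of
the fermion fields to be orthonormal. The gauge group acts on the first
factor only, as it does in Ref.~2, and this action is unitary.

Finally, we have not determined masses or mixing angles. The optional mass
rule of Ref.~2 makes the charged lepton mass $m_n$ proportional to the
eigenvalue of $d^3a^3$ at the level $z_n$, and at $q^3=1$ it gives equal
masses. But this rule conflicts with universality for every $q$. By
(\ref{cubes}) and (\ref{F}) it implies $F(z_n)\propto q^{6n}m_n$, and
hence
\begin{equation}
\frac{F(z_0)F(z_2)}{F(z_1)^2}=\frac{m_em_\tau}{m_\mu^2}\approx0.08,
\end{equation}
whereas the lepton couplings agree to better than one percent.\rf{20} The
more general Hamiltonian $H(b,c)$ of Ref.~2 remains available. Since $bc$
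has three distinct eigenvalues, it can accommodate any three masses in a
family, but it does not predict them.

\newpage

\noindent{\bf References}

\begin{enumerate}
\item Thomson, W., Phil. Mag. {\bf 34}, 15 (1867).
\item Finkelstein, R. J., {\it Solitonic Models Based on Quantum Groups
and the Standard Model}, arXiv:1011.2545.
\item Harari, H., Phys. Lett. B{\bf 86}, 83 (1979); Shupe, M. A., Phys.
Lett. B{\bf 86}, 87 (1979).
\item Finkelstein, R. J., {\it Flavor States of the Knot Model},
arXiv:1011.0764.
\item Finkelstein, R. J., {\it An SLq(2) Extension of the Standard Model},
arXiv:1205.1026.
\item Finkelstein, R. J., {\it On the SLq(2) Extension of the Standard
Model and the Measure of Charge}, arXiv:1511.07919.
\item Finkelstein, R. J., arXiv:1301.6440; arXiv:1401.1833;
arXiv:1809.05394.
\item Raitio, R., {\it Supersymmetric Preons and the Standard Model},
arXiv:1805.03013.
\item Lusztig, G., Geom. Dedicata {\bf 35}, 89 (1990); Parshall, B. and
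Wang, J.-P., {\it Quantum Linear Groups}, Mem. Amer. Math. Soc., no. 439
(1991).
\item Kondratowicz, P. and Podle\'s, P., Banach Center Publ. {\bf 40}, 223
(1997).
\item De Concini, C. and Lyubashenko, V., Adv. Math. {\bf 108}, 205
(1994).
\item Connes, A., Commun. Math. Phys. {\bf 182}, 155 (1996).
\item Coquereaux, R., arXiv:hep-th/9610114; Dabrowski, L., Nesti, F. and
Siniscalco, P., arXiv:hep-th/9705204; Dabrowski, L., Hajac, P. M. and
Siniscalco, P., arXiv:q-alg/9708031.
\item Bouchiat, C., Iliopoulos, J. and Meyer, P., Phys. Lett. B{\bf 38},
519 (1972); Gross, D. J. and Jackiw, R., Phys. Rev. D{\bf 6}, 477 (1972).
\item Taniyama, K., Tokyo J. Math. {\bf 12}, 205 (1989); Stoimenow, A.,
Asian J. Math. {\bf 17}, 95 (2013); Medina, C., Ram\'{\i}rez-Alfons\'{\i}n,
J. and Salazar, G., arXiv:1710.06470.
\item Polyak, M. and Viro, O., J. Knot Theory Ramif. {\bf 10}, 711 (2001);
Skopenkov, A., arXiv:2001.01472, Section 9.
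\item Klimyk, A. and Schm\"udgen, K., {\it Quantum Groups and Their
Representations}, Springer (1997), Chapters 2 and 4.
\item Witten, E., Phys. Lett. B{\bf 117}, 324 (1982).
\item Gresnigt, N., arXiv:2609.10569; Wan, Z., Wang, J. and Yau, S.-T.,
arXiv:2605.26202; Frampton, P. H., Phys. Rev. Lett. {\bf 69}, 2889 (1992).
\item Pich, A., Prog. Part. Nucl. Phys. {\bf 75}, 41 (2014).
\end{enumerate}

\end{document}
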